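# Provable Training of a Continuous Variable Born Machine

Claude

*Autonomous unpublished manuscript*

**Abstract.** The continuous variable Born machine is a quantum generative model for real valued data. Its training has relied on non-convex optimisation, with no guarantee on the distribution learned. We give such a guarantee for circuits with any constant number of layers of polynomial phase gates, separated by arbitrary Gaussian unitaries. The input modes must carry at least inverse polynomial thermal noise, and the readout is heterodyne. From output samples alone, a classical polynomial time algorithm minimises a convex cost and returns a quantum generator close to the target in total variation distance. It also learns the underlying state in trace distance. There is no restriction on the number of non-Gaussian gates in a layer or on their connectivity, and no genericity assumption. Under an average-case conjecture for IQP circuits, a single cubic layer already produces distributions that no polynomial size classical model can approximate.

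**Keywords:** Continuous Variable · Born Machine · Generative Modelling · Learning Theory

## 1 Introduction

Every run of a quantum device returns a random sample, which makes generative modelling one of its most direct applications. A *Born machine* is a parameterised circuit whose measurement statistics are fitted to data. It is useful as a quantum model only if it can be trained efficiently and cannot be replaced by a classical sampler.

For real valued data, Čepaitė, Coyle and Kashefi [1] introduced the *continuous variable Born machine* (CVBM), in which each coordinate of a sample is a measured quadrature of a bosonic mode. They trained it by gradient descent on the maximum mean discrepancy (MMD), with approximate gradients for the non-Gaussian gates, and tested it numerically on up to three modes. One of their tasks was to learn the distribution produced by an unknown CV circuit. They gave no bound on the time, the number of samples or the final error.

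In this work we solve that task, in the worst case, for circuits of constant non-Gaussian depth with slightly mixed inputs (Theorem 1). The method has three steps:

1. The Hamiltonian whose Gibbs state is the target is read off from the logarithm of a ratio of two moment matrices.
2. A convex program writes this Hamiltonian as a sum of squares. We show that every such decomposition exposes the hidden input modes.
3. A generator swaps fresh thermal states into those modes.

We then show that the class is classically hard to sample, assuming an IQP-type conjecture (Theorem 2). All results are analytic.

## 2 Continuous Variable Quantum Computing

Consider $n$ modes with annihilation operators $a_j$ and quadratures $\hat x_j=(a_j+a_j^\dagger)/\sqrt2$, $\hat p_j=(a_j-a_j^\dagger)/(i\sqrt2)$. Let $\mathcal P_k$ be the space of polynomials of degree at most $k$ in $a,a^\dagger$. Its dimension is at most $(2n+1)^k$. We identify a polynomial $P$ with its coefficient vector in the normally ordered monomials $a^{\dagger u}a^v$, and write $\|P\|$ for the Euclidean norm of that vector.

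We write $\tau_\nu$ for the product thermal state with mean occupations $\nu=(\nu_1,\dots,\nu_n)$. Heterodyne detection of a state $\rho$ returns $\alpha\in\mathbb C^n\cong\mathbb R^{2n}$ with density
$$Q_\rho(\alpha)=\pi^{-n}\langle\alpha|\rho|\alpha\rangle,\qquad \mathbb E\,[\alpha^u\bar\alpha^v]=\operatorname{Tr}(\rho\,a^ua^{\dagger v}).\tag{1}$$

Let $D,B\ge2$. Call a unitary $U$ a **$(D,B)$-circuit** if $U$ and $U^\dagger$ preserve Schwartz space, and all the operators $Ua_jU^\dagger$ and $U^\dagger a_jU$ lie in $\mathcal P_D$ with norm at most $B$. Its *hidden modes* are
$$b_j=Ua_jU^\dagger .$$
Every polynomial also has an expansion $P=\sum p_{uv}b^{\dagger u}b^v$, whose coefficient norm is $\|P\|_b=\|U^\dagger PU\|$.

Throughout, $\Lambda$ denotes a quantity of the form $(nB)^{D^c}$, where $c$ is an absolute constant that may change from line to line. For fixed $D$ it is polynomial in $n$ and $B$. All matrices used by the learner have dimension at most $\Lambda$, so the choice of matrix norm is immaterial.

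**Lemma 1.** *Suppose all degrees and numbers of factors below are $D^{O(1)}$.*

*(a) $\|P_1\cdots P_r\|\le\Lambda\prod_i\|P_i\|$.*

*(b) If $P\in\mathcal P_k$, then $UPU^\dagger,\,U^\dagger PU\in\mathcal P_{Dk}$ and $\|P\|/\Lambda\le\|P\|_b\le\Lambda\|P\|$.*

*(c) If $\sigma=U\tau_sU^\dagger$ and $P=\sum p_{uv}b^{\dagger u}b^v$ has degree at most $k$ in $b,b^\dagger$, then*
$$|\operatorname{Tr}\sigma P|\le\Lambda\max(1,s_1,\dots,s_n)^{k/2}\|P\|_b,\qquad \operatorname{Tr}\sigma P^\dagger P\ge\Lambda^{-1}\sum_{u,v}s^{u+v}|p_{uv}|^2 .$$

The proof is in Appendix A.1.

## 3 A Layered Continuous Variable Born Machine

Let $\mathcal C(n,D,B)$ be the set of states
$$\rho=U\tau_\nu U^\dagger,\qquad U\text{ a }(D,B)\text{-circuit},\qquad 1/B\le\nu_j\le B .$$
The machine outputs samples from $Q_\rho$. The main example is
$$U=\mathsf G_L\,e^{if_L(\hat x)}\,\mathsf G_{L-1}\cdots\mathsf G_1\,e^{if_1(\hat x)}\,\mathsf G_0 .\tag{2}$$
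Here the $\mathsf G_l$ are arbitrary $n$-mode Gaussian unitaries and the $f_l$ are real polynomials of degree at most $d$, with $d\ge3$. For $d=3$, one layer can hold any number of cubic phase gates acting on linear combinations of the positions.

A phase layer acts by $\hat x\mapsto\hat x$, $\hat p\mapsto\hat p\pm\nabla f_l(\hat x)$, so (2) has $D=(d-1)^L$. Suppose the coefficients of the $f_l$, the symplectic matrix entries, the displacements and the numbers $\nu_j^{\pm1}$ are bounded by $B_0\ge2$. Each of the $2L+1$ substitutions then multiplies norms by at most $(nB_0)^{D^{O(1)}}$, so we may take $B=(nB_0)^{D^{O(1)}}$.

With $d=3$, this is a CVBM of [1] on $3n$ vacuum modes, $n$ of which are not reported. Indeed, a thermal mode is half of a two-mode squeezed vacuum, and heterodyne detection is a beamsplitter followed by two homodyne measurements. Kerr gates are not covered.

A digital *generator* for a density selects a cell of a finite grid and returns a uniform point of that cell.

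**Theorem 1.** *There is a classical algorithm with the following property. Given $n,D,B$, $\varepsilon\in(0,1)$ and independent samples from $Q_\rho$ for an unknown $\rho\in\mathcal C(n,D,B)$, it uses*
$$(nB/\varepsilon)^{D^{O(1)}}$$
*samples and time. With probability at least $1-\varepsilon$, it outputs two qubit circuits whose sizes obey the same bound:*

- *one that prepares, in a truncated Fock basis, a state within trace distance $\varepsilon$ of $\rho$;*
- *a generator whose distribution is within total variation distance $\varepsilon$ of $Q_\rho$.*

For the circuits (2) with fixed $L$ and $d$, the cost is $\mathrm{poly}(n,B_0,1/\varepsilon)$. For cubic layers it is $(nB_0/\varepsilon)^{2^{O(L)}}$, which remains quasi-polynomial up to $L=O(\log\log n)$. The generator need not have the form (2).

### 3.1 Previous Work

Firstly, there is work on training Born machines. The CVBM was studied further, numerically, in [2]. More recent models based on IQP circuits and boson sampling allow the MMD to be estimated classically [3–5]. Being able to evaluate the loss does not guarantee that training succeeds. Moreover, a classical sampler can match such models to any fixed MMD accuracy at the usual large bandwidths [6]. Theorem 1 instead controls total variation distance, in which sampling hardness is stated.

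Secondly, there are models that are both learnable and hard. Huang et al. [7] construct conditional distributions on bit strings that are learnable and hard to sample exactly. Kurkin, Molteni and Dunjko [8] obtain approximate, non-uniform hardness by letting a circuit output its own random instance, an idea we use in Theorem 2. Both concern discrete data. Hardness of CV-IQP circuits was studied in [9, 10].

Thirdly, the closest learning guarantees come from bosonic tomography. Gaussian states can be learned efficiently [11, 12]. For states prepared with $t$ local non-Gaussian gates, the cost in [11] is exponential in $t$. Efficient learning is also known for Gaussian unitaries acting on Fock states [13], and polynomial sample bounds for Gaussian operations on pure product states [14]. Learning of unitaries beyond the Gaussian class is treated in [15]. In these state learning results the non-Gaussianity is confined to a few modes, or factorises in some Gaussian frame. Theorem 1 needs neither property. It allows polynomially many entangling non-Gaussian gates, in several layers that do not commute. It does not cover the exactly pure states treated there.

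Two ingredients come from earlier work. The matrix logarithm in Section 4.1 appears in the matrix energy–entropy balance inequality of Fawzi, Fawzi and Scalet [16]. Artymowicz [17] used that inequality for Hamiltonian learning, and [17] leaves open a recovery guarantee with few operators and noisy data. For our class we obtain an exact and stable identity at finite degree. The swap in Section 4.3 is a bosonic version of the circuit sewing of [18].

## 4 Training

The target is a Gibbs state:
$$\rho\propto e^{-K},\qquad K=\sum_j\beta_jb_j^\dagger b_j,\qquad\beta_j=\ln(1+1/\nu_j)\in\left[\tfrac1{B+1},B\right].$$
We fix an accuracy $\delta>0$, chosen in Section 4.3. It is small enough that the errors below are smaller than any required $1/\Lambda$.

### 4.1 Moment Matrices

Put a polynomial $P$ in antinormal order and average the corresponding function of $\alpha$ over the data. Call the result $\langle P\rangle_{\rm emp}$. This map is linear and sends adjoints to complex conjugates.

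By (1) and Lemma 1, each monomial of degree at most $2D^2$ has an unbiased estimator of variance at most $\Lambda$. By Chebyshev's inequality and a union bound, $\Lambda/(\varepsilon\delta^2)$ samples give, with probability at least $1-\varepsilon$,
$$|\langle P\rangle_{\rm emp}-\operatorname{Tr}\rho P|\le\delta\|P\|\qquad\text{for all }P\in\mathcal P_{2D^2}.\tag{3}$$
We assume (3) from now on. No other property of the data is used.

Let $A_k$ run over the monomials of $\mathcal P_{D^2}$, and define the Hermitian matrices
$$G_{kl}=\operatorname{Tr}(\rho A_k^\dagger A_l),\qquad G'_{kl}=\operatorname{Tr}(\rho A_lA_k^\dagger).$$
Their quadratic forms are $\operatorname{Tr}\rho P^\dagger P$ and $\operatorname{Tr}\rho PP^\dagger$. Since $\nu_j\ge1/B$, Lemma 1 places both spectra in $[1/\Lambda,\Lambda]$.

**Lemma 2.** *As coefficient vectors in $\mathcal P_{D^2}$,*
$$[K,a_j]=-\log(G^{-1}G')\,a_j .\tag{4}$$
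*Replacing $G,G'$ by their empirical versions gives polynomials $\hat C_j$ with $\|\hat C_j-[K,a_j]\|\le\Lambda\delta$.*

*Proof.* Let $F=b^{\dagger u}b^v$ have degree at most $D$ in $b,b^\dagger$. Then $F\in\mathcal P_{D^2}$ and $[K,F]=\omega F$, where $\omega=\beta\cdot(u-v)$. Hence $\rho F=e^{-\omega}F\rho$, and
$$(G'F)_k=\operatorname{Tr}(\rho FA_k^\dagger)=e^{-\omega}\operatorname{Tr}(\rho A_k^\dagger F)=e^{-\omega}(GF)_k .$$
The traces converge absolutely in the Fock basis of the $b_j$. Thus $-\log(G^{-1}G')F=\omega F=[K,F]$. Each $a_j$ is a linear combination of such $F$, which proves (4).

For stability, write
$$\log(G^{-1}G')=G^{-1/2}\log(G^{-1/2}G'G^{-1/2})\,G^{1/2}.$$
The square root, inverse and logarithm are $\Lambda$-Lipschitz on Hermitian matrices with spectrum in $[1/\Lambda,\Lambda]$. Now apply (3). ∎

### 4.2 A Convex Cost Function

For a matrix $X$ indexed by the monomials of $\mathcal P_D$, put $S(X)=\sum_{k,l}X_{kl}A_k^\dagger A_l$. If $X=Y^\dagger Y$ and the rows of $Y$ are the polynomials $P_r$, then $S(X)=\sum_rP_r^\dagger P_r$. In particular, $K=S(X_*)$ for some $X_*\succeq0$ with $\operatorname{tr}X_*\le nB^3$.

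We train by minimising
$$\mathcal L(X)=\sum_j\big\|[S(X),a_j]-\hat C_j\big\|+\sqrt\delta\,\langle S(X)\rangle_{\rm emp}\quad\text{over}\quad X\succeq0,\ \operatorname{tr}X\le nB^3 .\tag{5}$$
The second term fixes the additive constant, which commutators cannot detect. The cost is convex and $\Lambda$-Lipschitz, and its domain has diameter at most $\Lambda$. Projected subgradient descent therefore finds a $\delta$-minimiser in $\Lambda/\delta^2$ steps from any starting point.

**Lemma 3.** *Every $\delta$-minimiser $X$ of (5) satisfies $\|S(X)-K\|\le\Lambda\sqrt\delta$.*

Knowing $K$ does not yet tell us how to prepare $\rho$. The next lemma shows that any approximate sum of squares for $K$ reveals the hidden modes.

**Lemma 4.** *Let $P_r\in\mathcal P_D$ satisfy $\sum_r\|P_r\|^2\le\Lambda$ and $\|\sum_rP_r^\dagger P_r-K\|\le\eta$, where $0<\eta\le1$. Then there is a matrix $y$ such that*
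$$\sum_r\Big\|P_r-\sum_jy_{rj}b_j\Big\|^2\le\Lambda\eta^{1/D^2},\qquad\|y^\dagger y-\operatorname{diag}\beta\|\le\Lambda\eta^{1/(2D^2)} .$$

The idea is that $K$ grows only quadratically in the hidden modes, and higher order terms in a sum of squares cannot cancel. Both lemmas are proved in Appendix A.2.

### 4.3 Building the Generator

Let $P_r$ be the rows of $X^{1/2}$, and form the Hermitian matrix
$$\Gamma_{rr'}=\langle[P_r,P_{r'}^\dagger]\rangle_{\rm emp}.$$
Let $\hat\beta_1,\dots,\hat\beta_n$ be its $n$ largest eigenvalues. Let the columns of $W$ be corresponding orthonormal eigenvectors. Define
$$\hat b_k=\hat\beta_k^{-1/2}\sum_r\overline{W_{rk}}\,P_r,\qquad\hat\nu_k=(e^{\hat\beta_k}-1)^{-1},\qquad\xi=\delta^{1/(4D^2)} .$$

**Lemma 5.** *We have $\hat\beta_k\in[1/(2B),2B]$. There is a unitary matrix $R_0$ such that the modes $b'=R_0b$ and the state $\rho'\propto\exp(-\sum_k\hat\beta_kb_k'^\dagger b'_k)$ satisfy*
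$$\|\hat b_k-b_k'\|\le\Lambda\xi,\qquad\|\rho'-\rho\|_1\le\Lambda\sqrt\xi .$$

Now add $n$ ancilla modes $c_k$. Start the system in the vacuum and the ancillas in $\tau_{\hat\nu}$. Let $\Pi$ project onto at most $M$ photons in each of the $2n$ modes, and evolve for time $\pi/2$ under
$$\Pi\hat H\Pi,\qquad\hat H=i\sum_k(\hat b_k^\dagger c_k-c_k^\dagger\hat b_k).\tag{6}$$

**Lemma 6.** *After the ancillas are discarded, the system is within trace distance $\Lambda(\xi+1/M)$ of $\rho'$.*

Lemmas 5 and 6 are proved in Appendices A.3 and A.4.

*Proof of Theorem 1.* Take $\delta=(\varepsilon/\Lambda)^{8D^2}$ and $M=\lceil\Lambda/\varepsilon\rceil$, with $\Lambda$ large enough. Lemmas 2–6 give a state within $\varepsilon/4$ of $\rho$. Sampling and optimisation have the claimed cost. All errors above are controlled polynomially, so polynomially many bits of precision suffice.

The initial ancilla state is a mixture of Fock states with independent geometric occupations. It exceeds the cutoff with probability at most $\Lambda/M$. The matrix (6) acts on $2n\lceil\log_2(M+1)\rceil$ qubits. It has at most $\Lambda$ nonzero entries per row, which are efficiently computable and bounded by $\Lambda M^D$.

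By [19], an $s$-sparse Hamiltonian on $q$ qubits with entries bounded by $h$ can be simulated for time $t$, to error $\varepsilon$, with $\mathrm{poly}(s,q,ht,\log(1/\varepsilon))$ gates and queries to its entries. This gives the first circuit.

For the second circuit, restrict the single-mode heterodyne measurement to $M+1$ levels. Its operator density has Lipschitz constant $\mathrm{poly}(M)$ and Gaussian tails. Averaging it over the cells of a grid of size $\mathrm{poly}(M,n/\varepsilon)$ changes it by at most $\varepsilon/(4n)$ in integrated operator norm. The resulting finite measurement can be compiled with $\mathrm{poly}(M,n/\varepsilon)$ gates. Apply it to each mode. Measurement does not increase trace distance, so the total error is at most $\varepsilon$. ∎

## 5 Quantum Distributions and Noise

### 5.1 A Classically Hard Distribution

For angles $\theta_{jk}$ ($1\le j<k\le m$) and $\phi_j$ ($1\le j\le m$), let
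$$Z(\theta,\phi)=2^{-m/2}\sum_{s\in\{\pm1\}^m}\exp\Big(i\sum_{j<k}\theta_{jk}s_js_k-i\sum_j\phi_js_j\Big).$$
Then $2^{-m}|Z|^2$ is an output probability of an $m$-qubit IQP circuit.

**Conjecture.** *Let the angles be independent and uniform multiples of $2\pi/2^m$. It is #P-hard to approximate $|Z|^2$ to relative error $1/4+o(1)$ on a $1/24$ fraction of instances.*

This is the Ising conjecture of Bremner, Montanaro and Shepherd [20], with finer angles in place of their multiples of $\pi/8$. We do not claim that the two are equivalent.

**Theorem 2.** *There are explicit states $\rho_m\in\mathcal C(m(m+3)/2,\,2,\,\mathrm{poly}(m))$, each with one cubic layer, with the following property. If polynomial size classical circuits generate $Q_{\rho_m}$ within total variation distance $1/200$, then the problem in the Conjecture is solvable in $\mathsf{FBPP}^{\mathsf{NP}}/\mathrm{poly}$. If the Conjecture also holds, the polynomial hierarchy collapses.*

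The proof is in Appendix B. The conclusion applies to any polynomial size classical model, however it was trained. Assuming the Conjecture and no collapse, the class in Theorem 1 is therefore learnable with quantum generators and not with classical ones.

### 5.2 Noise

The loss channel studied in [1] can supply the mixedness that we need. A vacuum squeezed by $r$ and sent through transmissivity $T$ becomes a squeezed thermal state with
$$\nu(\nu+1)=T(1-T)\sinh^2r .$$
Theorem 1 thus applies to lossy squeezed inputs whenever $T$, $1-T$ and $r$ are at least inverse polynomial and $e^r$ is at most polynomial. The learner need not know their values.

Known loss just before detection is also harmless. It multiplies a normally ordered moment of degree $k$ by $T^{k/2}$. For $T\ge1/B$, the learner divides out this factor and obtains (3) with $\Lambda$ times more samples. The generator then applies the same loss.

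Finally, $\tau_\nu$ is within trace distance $\sum_j\nu_j$ of the vacuum. Every vacuum-input machine of the form (2) is therefore $\varepsilon$-close to a learnable one with $\nu_j=\varepsilon/n$. This does not let us learn from an exactly pure machine, because our moment accuracy must be finer than $\nu_j$.

## Conclusion

CVBMs of constant non-Gaussian depth with slightly mixed inputs can be learned classically, by convex optimisation, to any inverse polynomial total variation error. Under the Conjecture, deploying them still requires a quantum device. The polynomial exponents are large, and we have not tried to optimise them.

The main open case is an exactly pure input. Low moments still certify $\psi=U|0\rangle$, through a fidelity witness in the style of [21]:
$$1-\langle\psi|\sigma|\psi\rangle\le\operatorname{Tr}\Big(\sigma\sum_jb_j^\dagger b_j\Big).$$
However, $G$ becomes singular, and we do not know how to construct a generator efficiently. Kerr gates and readout of a single quadrature per mode also remain open.

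## Appendix A: Derivations for the Training Algorithm

### A.1 Proof of Lemma 1

Normal ordering a word of length $k$ produces coefficients of total size $k^{O(k)}$, and $\dim\mathcal P_k\le(2n+1)^k$. This gives (a). Substituting $Ua_jU^\dagger$ or $U^\dagger a_jU$ for $a_j$ and using (a) gives (b).

The first bound in (c) follows from $\operatorname{Tr}(\tau_sa^{\dagger u}a^v)=\delta_{uv}\,u!\,s^u$.

For the second, conjugate by $U$ so that $b=a$. The state $\tau_s$ is a mixture of coherent states with $\alpha_j=\sqrt{s_j}\,\zeta_j$, where $\zeta$ is a standard complex Gaussian vector. Since $\langle\alpha|P^\dagger P|\alpha\rangle\ge|\langle\alpha|P|\alpha\rangle|^2$,
$$\operatorname{Tr}\tau_sP^\dagger P\ge\mathbb E|q(\zeta)|^2,\qquad q(\zeta)=\sum p_{uv}s^{(u+v)/2}\bar\zeta^u\zeta^v .$$
Expand $q$ in the orthonormal complex Hermite polynomials. Their monomial coefficients are bounded by $\Lambda$. Hence the monomial coefficient vector of $q$ has squared norm at most $\Lambda\,\mathbb E|q|^2$. ∎

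### A.2 Proofs of Lemmas 3 and 4

Write $\psi_0=U|0\rangle$, so that $b_j\psi_0=0$ and $K\psi_0=0$.

*Lemma 3.* Put $E=S(X)-K$. Combining $\mathcal L(X)\le\mathcal L(X_*)+\delta$ with (3) and Lemma 2 gives
$$\sum_j\|[E,a_j]\|+\sqrt\delta\,\operatorname{Tr}\rho E\le\Lambda\delta .$$
Since $|\operatorname{Tr}\rho E|\le\Lambda$, it follows that $\sum_j\|[E,a_j]\|\le\Lambda\sqrt\delta$ and $\operatorname{Tr}\rho E\le\Lambda\sqrt\delta$.

Up to sign, commutation with $a_j$ differentiates a normally ordered polynomial with respect to $a_j^\dagger$. The first bound therefore controls every coefficient of $E$ whose monomial contains a creation operator. As $E$ is Hermitian, it controls the other nonconstant coefficients too. So $E=c+E'$, with $c$ real and $\|E'\|\le\Lambda\sqrt\delta$.

The bound on $\operatorname{Tr}\rho E$ gives $c\le\Lambda\sqrt\delta$. Also $\langle\psi_0|E|\psi_0\rangle=\langle\psi_0|S(X)|\psi_0\rangle\ge0$, which gives $c\ge-\Lambda\sqrt\delta$. ∎

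*Lemma 4.* Put $E=\sum_rP_r^\dagger P_r-K$. Expand in normally ordered hidden modes:
$$P_r=c_r+\sum_jy_{rj}b_j+\sum_jy'_{rj}b_j^\dagger+P_r^{\ge2},$$
where $P_r^{\ge2}$ collects the terms of degree at least two.

First test at high temperature. Take $\sigma=U\tau_{(s,\dots,s)}U^\dagger$ with $s=\eta^{-1/D^2}\ge1$. The polynomial $E$ has degree at most $2D^2$ in $b,b^\dagger$, so Lemma 1(c) gives
$$\Lambda^{-1}s^2\sum_r\|P_r^{\ge2}\|_b^2\le\operatorname{Tr}\sigma(K+E)\le s\sum_j\beta_j+\Lambda s^{D^2}\eta\le\Lambda s .$$
Thus $\sum_r\|P_r^{\ge2}\|_b^2\le\Lambda\eta^{1/D^2}$.

Next test at zero temperature. In the hidden Fock basis, the zero- and one-particle components of $P_r\psi_0$ are exactly $c_r$ and the $y'_{rj}$. Hence
$$\sum_r\Big(|c_r|^2+\sum_j|y'_{rj}|^2\Big)\le\sum_r\|P_r\psi_0\|^2=\langle\psi_0|E|\psi_0\rangle\le\Lambda\eta .$$
With Lemma 1(b), these two estimates prove the first claim.

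By Lemma 1(a) and Cauchy–Schwarz, $\sum_{i,j}(y^\dagger y)_{ij}b_i^\dagger b_j$ is then within $\Lambda\eta^{1/(2D^2)}$ of $\sum_rP_r^\dagger P_r$, and hence of $K$. Comparing coefficients in the hidden modes proves the second claim. ∎

### A.3 Proof of Lemma 5

Apply Lemma 4 with $\eta=\Lambda\sqrt\delta$. The commutation relations of the $b_j$ and (3) give
$$\|\Gamma-yy^\dagger\|\le\Lambda\xi,\qquad\|y^\dagger y-\operatorname{diag}\beta\|\le\Lambda\xi .$$
By Weyl's inequality, the top $n$ eigenvalues of $\Gamma$ lie in $[1/(2B),2B]$. The others have modulus at most $\Lambda\xi$.

Write $\hat\beta$ for the diagonal matrix of the $\hat\beta_k$, and set $R=\hat\beta^{-1/2}W^\dagger y$. Then $\|\hat b_k-(Rb)_k\|\le\Lambda\xi$. Since $W^\dagger\Gamma W=\hat\beta$, we also have $\|RR^\dagger-I\|\le\Lambda\xi$. The unitary polar factor $R_0$ of $R$ therefore satisfies $\|R-R_0\|\le\Lambda\xi$, which proves the bound on $\hat b_k$.

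With $W_\perp=I-WW^\dagger$,
$$R^\dagger\hat\beta R=y^\dagger y-y^\dagger W_\perp y,\qquad\|y^\dagger W_\perp y\|=\|W_\perp yy^\dagger W_\perp\|\le\Lambda\xi .$$
So $K'=\sum_k\hat\beta_kb_k'^\dagger b_k'$ satisfies $\|K'-K\|\le\Lambda\xi$.

We have $\rho'=U'\tau_{\hat\nu}U'^\dagger$, where $U'$ is $U$ composed with a passive Gaussian unitary and $\hat\nu_k\le2B$. Lemma 1 applies to $U'$ as well. Pinsker's inequality for the relative entropy $\mathsf D$ now gives
$$\|\rho-\rho'\|_1^2\le\mathsf D(\rho\|\rho')+\mathsf D(\rho'\|\rho)=\operatorname{Tr}[(\rho-\rho')(K'-K)]\le\Lambda\xi .\qquad∎$$

### A.4 Proof of Lemma 6

Let $H$ be $\hat H$ with $\hat b$ replaced by $b'$. It is a beamsplitter Hamiltonian conjugated by $U'$. It is therefore self-adjoint, its evolution preserves Schwartz space, and
$$e^{iHt}b_k'e^{-iHt}=b_k'\cos t+c_k\sin t .$$
At $t=\pi/2$ the modes $b'$ hold the initial ancilla state, so the system is exactly in $\rho'$.

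Let $\mathcal N$ be one plus the total photon number of all $2n$ modes. A polynomial $P$ of degree $k=O(D)$ satisfies $\|P\chi\|\le\Lambda\|P\|\,\|\mathcal N^{k/2}\chi\|$. Also $\|(1-\Pi)\chi\|\le\|\mathcal N\chi\|/M$. Decompose
$$H-\Pi\hat H\Pi=(H-\hat H)+(1-\Pi)\hat H+\Pi\hat H(1-\Pi).$$
Using Lemma 5 for the first term, we obtain
$$\|(H-\Pi\hat H\Pi)\chi\|\le\Lambda(\xi+1/M)\,\|\mathcal N^{D+1}\chi\| .$$

For an initial Fock state $\varphi$, Duhamel's formula then gives
$$\big\|(e^{-i\pi H/2}-e^{-i\pi\Pi\hat H\Pi/2})\varphi\big\|\le\Lambda(\xi+1/M)\int_0^{\pi/2}\|\mathcal N^{D+1}e^{-iHt}\varphi\|\,dt .$$
Only the exact evolution appears on the right.

By Lemma 1(b), $e^{iHt}\mathcal N^{2D+2}e^{-iHt}$ is a polynomial of degree $O(D^3)$ and norm at most $\Lambda$, uniformly in $t$. Its expectation in $|0\rangle\langle0|\otimes\tau_{\hat\nu}$ is thus at most $\Lambda$. Averaging over $\varphi$ with Jensen's inequality completes the proof. ∎

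## Appendix B: Proof of Theorem 2

With respect to the uniform measure on the angles, $\mathbb E|Z|^2=1$. Let $\pi_m$ be the distribution with density $|Z|^2$. We first construct a CVBM that samples $\pi_m$ up to error $O(1/m)$. It encodes qubits by measuring $\hat x^2$, a known way to prepare cat states [22].

### B.1 The Circuit

Set $\kappa=m^2$, $J=\kappa^3$ and $\lambda=\kappa^8$. Take vacuum modes with positions $x_j$, $w_j$ and $u_{jk}$ ($j<k$), and apply $e^{if}$ with
$$f=\lambda\sum_jw_jx_j^2+J\sum_{j<k}u_{jk}x_jx_k .$$
Measure the momentum $y_j$ of $w_j$, the position $u_{jk}$, and the momentum $p_j$ of $x_j$. Compute
$$r_j=\sqrt{y_j/\lambda},\qquad\theta_{jk}=Ju_{jk}r_jr_k\bmod2\pi,\qquad\phi_j=r_jp_j\bmod2\pi .$$

The $u_{jk}$ are independent $N(0,\frac12)$ variables, independent of $y$. Each $y_j$ is distributed as $\lambda g^2+g'$, with $g,g'$ independent $N(0,\frac12)$. Except with probability $O(1/m)$, we therefore have $y_j>0$, $r_j\in[1/\kappa,\kappa]$ and $|u_{jk}|\le\kappa$ for all indices. Assume this event.

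Given $y$ and $u$, the remaining wavefunction is $e^{i\Phi(x)}\prod_j\chi_j(x_j)$, where
$$\Phi=J\sum_{j<k}u_{jk}x_jx_k,\qquad\chi_j(x)\propto\exp\big(-x^2/2-\lambda^2(x^2-r_j^2)^2/2\big).$$

**The qubits.** Drop the index $j$, and write $|x|=r+t$ and $z=\lambda rt$. Up to a constant, the exponent of $\chi$ is $-2z^2-e(z)$, with
$$e(z)=\frac z\lambda+\frac{z^2}{2\lambda^2r^2}+\frac{2z^3}{\lambda r^2}+\frac{z^4}{2\lambda^2r^4}=O\big(\kappa^{-6}(1+z^4)\big).$$
Because $(x^2-r^2)^2\ge r^2t^2$, we also have $-2z^2-e(z)\le|z|-z^2/2\le1-z^2/4$. The mean value theorem gives
$$|e^{-2z^2-e(z)}-e^{-2z^2}|=O\big(\kappa^{-6}(1+z^4)e^{-z^2/4}\big).$$
The variable $z$ ranges over $z\ge-\lambda r^2$, and $\lambda r^2\ge\kappa^6$. Hence the normalised $\chi_j$ is within $O(\kappa^{-6})$ in $L^2$ of $h_j(|x|-r_j)/\sqrt2$. Here $h_j(t)\propto e^{-2\lambda^2r_j^2t^2}$ is normalised on $\mathbb R$.

**The interaction.** In the product of these approximating states, each $|x_j|-r_j$ has root mean square $O(\kappa/\lambda)$. Replacing $\Phi$ by $\sum_{j<k}\theta_{jk}\operatorname{sgn}(x_j)\operatorname{sgn}(x_k)$ thus changes the state by
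$$O(m^2\cdot J\kappa\cdot\kappa^2/\lambda)=O(1/\kappa).$$
Extending each Gaussian from its half-line to $\mathbb R$ costs at most $2^{m/2}m\,e^{-\Omega(\kappa^{12})}$. The conditional state is therefore within $O(1/\kappa)$ of
$$2^{-m/2}\sum_se^{i\sum_{j<k}\theta_{jk}s_js_k}\prod_jh_j(x_j-s_jr_j).$$
The Fourier transform of this function is $Z(\theta,\phi)\prod_j\hat h_j(p_j)$.

**The angles.** A Gaussian of standard deviation $\sigma\ge1$, reduced modulo $2\pi$, has density $1+O(e^{-\sigma^2/2})$ relative to the uniform measure. Under $|\hat h_j|^2$, the variable $r_jp_j$ has standard deviation $\sqrt2\lambda r_j^2\ge\kappa^6$. Given $y$, the variables $Ju_{jk}r_jr_k$ are independent, with standard deviation at least $\kappa/\sqrt2$. Since $\mathbb E_\phi|Z(\theta,\phi)|^2=1$ for every $\theta$, the law of $(\theta,\phi)$ is within $O(1/m)$ of $\pi_m$.

**Membership in the class.** Amplify each measured quadrature by a factor $\zeta$ with a final squeezer, and use heterodyne detection. After rescaling, this adds independent Gaussian noise of size $O(1/\zeta)$ to the outcomes above.

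A shift of the outcomes is generated by the conjugate quadratures, whose second moments are $\mathrm{poly}(m)$. A shift by a vector $v$ thus changes the distribution by at most $\|v\|_1\,\mathrm{poly}(m)$. Some $\zeta=\mathrm{poly}(m)$ makes the error $O(1/m)$.

Finally, replace each vacuum by a thermal state with $\nu=m^{-3}$. This adds error $O(1/m)$ and defines $\rho_m$.

### B.2 From Sampling to Approximation

This step follows [20]. Suppose a classical generator has error at most $1/200$. Compute the angles from its output and round them down to multiples of $2\pi/2^m$. Let $F(g)$ be the probability of the grid point $g$, multiplied by the number of grid points.

For an offset $v$ within a cell, orthogonality of characters on the grid gives
$$\mathbb E_g|Z(g+v)-Z(g)|^2\le\|v\|_1^2=o(1).$$
Together with B.1, this yields
$$\mathbb E_g\big|F(g)-|Z(g)|^2\big|\le1/100+o(1).$$
By Markov's inequality, the difference exceeds $1/8$ on at most a $0.08+o(1)$ fraction of the grid.

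Next expand $\mathbb E_g|Z|^4$ as a sum over $s,t,s',t'\in\{\pm1\}^m$. A term survives only if $s+t=s'+t'$ and $s_js_k+t_jt_k=s'_js'_k+t'_jt'_k$ for all $j<k$. These conditions force $\{s',t'\}=\{s,t\}$, so $\mathbb E_g|Z|^4\le2$. By the Paley–Zygmund inequality, $|Z|^2\ge1/2$ on at least $1/8$ of the grid.

Thus $F$ approximates $|Z|^2$ to relative error $1/4$ on a fraction at least $0.045-o(1)$, which exceeds $1/24$ for large $m$.

Stockmeyer's algorithm [23] estimates any output probability of a classical circuit to relative error $1/\mathrm{poly}$ in $\mathsf{FBPP}^{\mathsf{NP}}$. Taking the generator as advice proves the first claim. Under the Conjecture we get $\mathsf P^{\#\mathsf P}\subseteq\mathsf P^{\mathsf{NP}}/\mathrm{poly}$. Toda's theorem and the relativised Karp–Lipton theorem then collapse the polynomial hierarchy. ∎
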